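\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bb}{\bar{b}}

\title{On the Overhead of Coding for Reliable \\ Communication over Packet Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $n^{o(1)}$, how long packets must be for
coding to approach the min-cut in every lossy wireless packet network with
$n$ nodes. Random linear coding reaches the min-cut only in the limit of
long packets, because each packet carries a description of its own
contents. We show that no code can avoid this overhead. For every
$\delta>0$, there are $c>0$ and networks with independent losses in which
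every multicast code, linear or not and of any block length, either wastes
$n^{1-\delta}$ bits of each packet or achieves at most a fraction $n^{-c}$
of the min-cut. In particular, with packets of up to $n^{1-\delta}$ bits,
the Shannon capacity can be polynomially smaller than the min-cut.

In the other direction, packets of $O(n\log n)$ bits suffice for random
linear coding to achieve any fixed fraction, less than one, of the min-cut
of any network. The critical packet length is therefore $n^{1+o(1)}$. The
converse combines an inequality showing that a relay cannot pass on a stream
that it cannot decode without also passing on its loss pattern, and a
lattice construction that forces relays to mix nearly $n$ such streams.
\end{abstract}

\section{Introduction}

The multicast capacity of a network of lossless point-to-point links is its
min-cut, whatever the size of the packets \cite{acl00}. This remains true if
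the links lose packets, since losses can be repaired link by link. It also
remains true if the links are lossless broadcast links \cite{rak06}. Wireless
packet networks combine loss with broadcast, and for them the min-cut theorem
is known in two forms. Dana, Gowaikar, Palanki, Hassibi, and Effros
\cite{dgp06} proved it assuming that the sinks are told the location of every
loss in the network. Lun, M\'edard, Koetter, and Effros \cite{lmk08} proved
it with no such help, using random linear coding \cite{hmk06,cwj03}. They
assume that packets are so long that the coding coefficients in their headers
can be neglected.

Each form leaves a cost out of the account, and the authors of \cite{lmk08}
name this cost among the things that a better scheme should reduce. Much
effort has gone into reducing it. Headers can be compressed when packets are
sparse combinations \cite{jkf09,lir10,gko16}, and they can be shortened by
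mixing only within small chunks or batches \cite{mhl06,yay14}. The rate lost
to short packets has been studied for random linear coding
\cite{she07,jmf11}, and so has the rate lost to relays with limited
processing \cite{nft07}. These results concern particular schemes or
restricted relays. They leave the basic question open: if nodes may do
anything at all, is there one packet length, or at least a slowly growing
one, that brings every network close to its min-cut?

Converses that hold for all codes are known for the relay channel. There the
cut-set bound can be loose \cite{zha88,xue12,lio18,egn21}, including when the
links are erasure channels \cite{xue12}. With erasure links, however, the gap
is a bounded number of bits per slot, so it does not matter for long packets.
For Gaussian networks, a gap linear in the number of nodes is obtained by
combining many copies of a small network \cite{coo15,wuo16}, but the min-cut
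then grows along with the gap. We know of no earlier bound, valid for all
codes, that makes the overhead \emph{per packet} grow polynomially with the
size of the network.

In this paper we prove such a bound, with the best possible exponent. Let $C$
be the min-cut and $C_b$ the Shannon capacity with $b$-bit packets, both in
packets per slot. For every $\delta>0$ there is $c>0$ such that, for all
large $n$, some network with $n$ nodes has
\[
C_b\le\max\left\{1-\frac{n^{1-\delta}}{b},\;n^{-c}\right\}C
\qquad\text{for every }b\ge1 .
\]
Thus every code behaves as though it had a header of $n^{1-\delta}$ bits.
When such a header does not fit in the packet, almost the whole min-cut is
lost. We also show that a header of $O(n\log n)$ bits is always enough to
come within a fixed fraction of the min-cut. In the worst case, then, the
overhead of the scheme of \cite{lmk08} is optimal up to a factor $n^{o(1)}$.

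The converse is our main contribution, and it draws on several earlier ideas.
The layout of our network follows the directed Steiner tree instances of
Zosin and Khuller \cite{zok02} and Li and Laekhanukit \cite{lil22}. The graph
placed inside it uses the convexity argument of Behrend \cite{beh46} and
Ruzsa and Szemer\'edi \cite{rus78}, in a high-dimensional setting close to
that of Alon, Moitra, and Sudakov \cite{ams12}. Our information inequality
compares a relay with fictitious receivers, in the spirit of \cite{egn21}, and
it averages over their number, as in Montanari's lemma on sparse observations
\cite{mon08}. The achievability proof adapts Haeupler's projection method
\cite{hae11}.

Section~\ref{sec:scheme} recalls the coding scheme that serves as our
benchmark, and Section~\ref{sec:model} gives the model and two examples. The
coding theorems are in Section~\ref{sec:theorems}, and their consequences for
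packet and header lengths are in Section~\ref{sec:critical}. Formal arguments
are collected in the Appendix. Logarithms are to base 2.

\section{Coding scheme}
\label{sec:scheme}

Our benchmark is the scheme of \cite{lmk08} over $\mathbb{F}_2$, with its
header counted as part of the packet. It has three integer parameters, $K<b$,
$m$, and $\sigma$. The source starts with $K$ message packets
$w_1,\ldots,w_K$ of $b-K$ bits each. Every transmitted packet consists of a
linear combination $\sum_k\gamma_kw_k$ and its $K$-bit \emph{global encoding
vector} $\gamma$.

A run lasts $m$ rounds of $\sigma$ slots. In each slot, every node sends the
sum of a uniformly random subset of the packets that it held when the current
round began. At the end of the run, a sink whose encoding vectors have rank
$K$ solves for the message packets, and any other sink declares an erasure.
Memories are then cleared and a new run begins. An outer erasure code across
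runs removes the remaining failures.

The scheme is used only for achievability. The converse assumes nothing about
how the nodes operate.

\section{Model}
\label{sec:model}

We use the slotted model of \cite{dgp06}, which is a special case of the
hypergraph model of \cite{lmk08}. A \emph{network} has $n$ nodes, a source
$s$, a set $T$ of sinks, and a reception probability $p_{ij}\in[0,1]$ for
each ordered pair of nodes. The pair is a \emph{link} if $p_{ij}>0$. In each
slot, each node $i$ broadcasts one packet of $b$ bits. Node $j$ receives it
with probability $p_{ij}$ and otherwise sees an erasure, independently over
links and slots. There is no interference, and a receiver knows the sender
and the slot of each packet that it receives. Silence and shorter packets can
be accommodated by replacing $b$ with $b+1$.

A code of rate $R$ and duration $\Delta$ conveys a uniform message $W$ of
$\lceil\Delta Rb\rceil$ bits from $s$ to every sink in $\Delta$ slots. Each
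packet is an arbitrary function of what its sender has received in earlier
slots and, at the source, of $W$. The code may be designed for the network
and may use shared randomness. There is no limit on memory or computation.
Nodes learn about losses elsewhere only through the packets that they
receive. The \emph{capacity} $C_b$ is the supremum of the rates for which the
error probability can be made to vanish as $\Delta\to\infty$.

The \emph{min-cut} is
\begin{equation}
C:=\min_{t\in T}\;\min_{Q:\,s\in Q,\,t\notin Q}\;
\sum_{i\in Q}\Bigl(1-\prod_{j\notin Q}(1-p_{ij})\Bigr),
\label{eqn:cut}
\end{equation}
and we assume that $C>0$. Taking $Q=\{s\}$ shows that $C\le1$. The cut-set
bound \cite{cot91} gives $C_b\le C$, and the result of \cite{lmk08} gives
$C_b\to C$ as $b\to\infty$ in any fixed network.

\subsection{Examples}

\subsubsection{Tandem network}
If the links form a single path, each node can decode and re-encode. Then
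$C_b=C$ for every $b$, however long the path is. So size alone does not
create overhead.

\subsubsection{Bank of relays}
Suppose that the source reaches each of $k$ relays with probability $1/k$,
and each relay reaches the sink with probability $1/k$. Then $C\ge1/2$, but
relays that decode the message support only rate $1/k$. To do better, a relay
can forward packets that it cannot decode, together with the slots in which
they arrived. This costs about $\log(ek)$ bits per packet, and it yields a
constant fraction of $C$ once $b\ge\log k$. Our converse forces a cost of
this kind to be paid nearly $n$ times in the same packet.

\section{Coding theorems}
\label{sec:theorems}

\subsection{Long packets}

Fix a non-zero vector $\mu\in\mathbb{F}_2^K$, and consider the set of nodes
that hold an encoding vector not orthogonal to $\mu$. A sink can decode
exactly when it joins this set for every $\mu$. The set can grow in at most
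$n$ rounds. In any other round, every packet that leaves the set must be
orthogonal to $\mu$, which has probability $1/2$ per packet. Since the set
has only $(m+2)^n$ possible histories, a union bound over histories costs
about $n\log m$ packets. This is negligible once $K$ is a large multiple of
$n\log n$. A formal argument is in Appendix~\ref{app:long}.

\begin{Thm}
\label{thm:long}
There is an absolute constant $c_0$ such that, for every network with $n$
nodes, every $\varepsilon\in(0,1)$, and every $b$, the scheme of
Section~\ref{sec:scheme} with suitable parameters shows that
\[
C_b\ge(1-\varepsilon)
\left(1-\frac{c_0\,\varepsilon^{-2}\,n\log(n/\varepsilon)}{b}\right)C .
\]
\end{Thm}

\subsection{Short packets}

\subsubsection{A single mixer}

We start with one node, which we call a \emph{mixer}. It hears $D$ streams,
each with a small probability $p$, and its outgoing link has room for about
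one of them. Suppose that its output must be useful to any listener who knows
all the streams but one, whichever that one may be. The natural solution is
to add the streams together. But the sum depends on which packets of each
stream the mixer happened to receive, so each outgoing packet acquires about
$D$ bits of randomness that have nothing to do with the message.

Lemma~\ref{lem:mixer}, in Appendix~\ref{app:mixer}, shows that nonlinear
processing does not remove this effect. Suppose that the output says much
about a packet when that packet is received, and little when it is lost. Then
an observer who knows the streams can tell from the output which case
occurred. Loss patterns on different links are independent, so these
revelations add up, and they take space in the output.

There is one way out. A stream can be sent so redundantly that losses hardly
affect what the mixer learns from it. Such a stream has a low rate, however,
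and it can be learned from a few fictitious receivers like the mixer. We make
this option unattractive by having $r^2$ mixers listen to each stream, while
fewer than $r$ fictitious receivers are needed.

\subsubsection{Many sinks}

We now need sinks to play the listeners. The difficulty is that the streams a
sink knows count toward its rate. They must therefore make up a small part of
that rate, although they include all inputs but one of every mixer that the
sink hears.

An \emph{$(M,D,r)$-design} is a bipartite graph with sides $\cA$ and $\cB$
and the following properties.
\begin{enumerate}
\item Its edges are partitioned into matchings of $M$ edges each, indexed by
a set $T$. We write $\cA_t$ and $\cB_t$ for the two sets of endpoints of
matching $t$.
\item The average degree in $\cB$ is $D=M|T|/|\cB|$.
\item For each $t$ there is a set $\cF_t\subset\cA$ with $|\cF_t|\le M/r$
that contains the $\cA$-endpoint of every edge that meets $\cB_t$ and is not
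in matching $t$.
\end{enumerate}

Designs in which $D$ is nearly the number of vertices come from lattice
points in a high-dimensional ball. Matching $t$ joins $t+x$ to $2t+x$ for
each $x$ in the ball. Any other neighbor of $2t+x$ is then $t$ plus the
midpoint of two well-separated points of the ball. It therefore lies in a
slightly smaller ball around $t$, which has exponentially fewer points. The
details are in Appendix~\ref{app:design}.

Given a design with an integer $r\ge2$, put $p:=1/(Mr^2)$. The network has a
source $s$, a \emph{feeder} for each $a\in\cA$, and a sink for each $t\in T$.
For each $\beta\in\cB$ it has $r^2$ mixers $v=(\beta,j)$, $1\le j\le r^2$,
and each mixer $v$ has its own \emph{repeater} $v'$. The links are as
follows.
\begin{center}
\begin{tabular}{llc}
\hline
Link & Present for & Reception probability\\
\hline
$s\to a$ & every $a\in\cA$ & $1/M$\\
$a\to v$ & $v=(\beta,j)$ with $a$ adjacent to $\beta$ & $p$\\
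$v\to v'$ & every mixer $v$ & $p/2$\\
$v'\to t$ & $v=(\beta,j)$ with $\beta\in\cB_t$ & $1$\\
\hline
\end{tabular}
\end{center}

Matching $t$ supplies a flow of $1/2$ to sink $t$, and in fact $C=1/2$. The
feeders in $\cF_t$ hold only about a fraction $1/r$ of that flow. To exceed
this fraction by much, sink $t$ needs its mixers to pass on their inputs from
matching $t$. Every input of every mixer is needed in this way by some sink.
So the mixers must mix, and their outputs fill with loss patterns. In
Appendix~\ref{app:network} we turn this reasoning into the bound
\begin{equation}
\frac{C_b}{C}\le\max\left\{1-\frac{2D}{r^3b},\;\frac{14\,\bb}{rb}\right\},
\qquad\text{where }\bb:=b+\log(e/p).
\label{eqn:main}
\end{equation}
Choosing the design as in Appendix~\ref{app:parameters} gives our main
result.

\begin{Thm}
\label{thm:short}
For every $\delta\in(0,1)$ there is $c>0$ such that, for every sufficiently
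large $n$, there is an acyclic network with $n$ nodes and min-cut $C=1/2$ in
which
\[
C_b\le\max\left\{1-\frac{n^{1-\delta}}{b},\;n^{-c}\right\}C
\qquad\text{for every }b\ge1 .
\]
In particular, $C_b\le n^{-c}C$ whenever $b\le n^{1-\delta}$.
\end{Thm}

\noindent\emph{Remark.}
The reception probabilities above are small because the source sends only one
packet per slot. The model of \cite{lmk08} also allows the source a separate
lossless link to each feeder. We can then keep $r$ fixed and take $p=1/r^2$,
so that no probability depends on $n$. The min-cut becomes $M/2$, and the
argument of Appendix~\ref{app:network} applies with every total rate
multiplied by $M$. Hence (\ref{eqn:main}) still holds, and it gives
$C_b/C=O(r^{-1}\log r)$ for $b\le n^{1-\delta}$.

\section{The critical packet length}
\label{sec:critical}

For $\alpha\in(0,1)$, let $b^*(n,\alpha)$ be the least packet length from
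which onward $C_b\ge\alpha C$ holds in every network with $n$ nodes.

\begin{Cor}
\label{cor:critical}
For every fixed $\alpha\in(0,1)$,
\[
n^{1-O(1/\log\log n)}\le b^*(n,\alpha)\le O(n\log n).
\]
\end{Cor}

The upper bound follows from Theorem~\ref{thm:long}, and the lower bound is
proved in Appendix~\ref{app:parameters}. The transition is sharp on the scale
of powers of $n$. At $b=\lfloor n^{1-\delta}\rfloor$, some network has
$C_b/C\le n^{-c}$. At $b=\lceil n^{1+\delta}\rceil$, every network has
$C_b/C\ge1-O(n^{-\delta/4})$, by Theorem~\ref{thm:long} with
$\varepsilon=n^{-\delta/4}$.

Theorem~\ref{thm:short} also limits headers directly. Consider any scheme
that, on the network of the theorem, uses a header of $\eta$ bits and a
payload of any length, and delivers payloads at a rate of $\alpha C$ per
slot, with $\alpha>0$ fixed. With a payload of $\eta$ bits it shows that
$C_{2\eta}\ge\alpha C/2$, so $\eta>n^{1-\delta}/2$ for large $n$. This covers
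every method of compressing coefficients, and every choice of field, chunk,
or batch, that is designed independently of the payload length.

Next, the theorem measures the value of the side information assumed in
\cite{dgp06}. Our networks are acyclic, so their capacity is $C$, even for
$b=1$, if the sinks are told the loss locations. Withholding the locations
reduces it by a factor of at least $n^c$.

Finally, the bound applies to unicast when the location of the sink is not
known in advance. Delete all sinks but one from our network. If the source
and the relays must run the same code whichever sink remains, then that code
is a multicast code. Hence it obeys the bound of Theorem~\ref{thm:short} for
some choice of sink. Decentralized schemes such as that of \cite{lmk08} are
subject to this requirement.

\section{Conclusion}

The min-cut describes the capacity of all lossy wireless packet networks of a
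given size only when the packet length is nearly linear in the number of
nodes, or larger. Below that length, there are networks in which no code
achieves more than a polynomially small part of the min-cut. Above it, random
linear coding achieves nearly all of the min-cut in every network.

Our bound is a worst-case, asymptotic one, and the exponent
$c=2^{-O(1/\delta)}$ that we obtain is small. It does not rule out short
headers for networks with additional structure. We have not settled unicast
with a known sink, because our argument needs many sinks to force mixing. Nor
have we closed the subpolynomial gap in Corollary~\ref{cor:critical}.

\appendices

\section{Formal arguments}

\subsection{Long packets}
\label{app:long}

We prove Theorem~\ref{thm:long} with $5\varepsilon$ in place of
$\varepsilon$, so let $0<\varepsilon<1/5$. For a large absolute constant
$c_1$, take
\[
m:=\lceil c_1\varepsilon^{-2}n\ln(n/\varepsilon)\rceil,\quad
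\sigma:=\lceil1/C\rceil,\quad
\lambda:=\sigma C,\quad
K:=\lfloor(1-3\varepsilon)m\lambda\rfloor .
\]
Then $1\le\lambda\le2$, $K\le2m$, and $n\le\varepsilon m$. We may assume that
$b>2m$, since otherwise the claimed bound is trivial.

Fix a sink $t$. For non-zero $\mu\in\mathbb{F}_2^K$, let $Q_u(\mu)$ be the
set of nodes that, at the start of round $u$, hold a packet with
$\langle\gamma,\mu\rangle=1$. Here $u=m+1$ denotes the end of the run. Call a
chain $Q_1\subset\cdots\subset Q_{m+1}$ with $s\in Q_1$ and
$t\notin Q_{m+1}$ a \emph{history}. There are at most $(m+2)^n$ histories. If
$t$ fails to decode, then $(Q_u(\mu))_u$ is a history for some $\mu$.

Fix a history $\mathbf{Q}$. At least $m-n$ rounds have $Q_{u+1}=Q_u$. Let
$N(\mathbf{Q})$ count the packets that are sent in such a round $u$ by a node
in $Q_u$ and received by some node outside $Q_u$. This count depends only on
the losses. It is a sum of independent Bernoulli variables, and by
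(\ref{eqn:cut}) its mean is at least $(m-n)\lambda$. By the Chernoff bound,
\[
\Pr\bigl(N(\mathbf{Q})<(1-\varepsilon)(m-n)\lambda\bigr)
\le e^{-\varepsilon^2(m-n)/2}.
\]

Now condition on the losses. Given the earlier rounds, the values
$\langle\gamma,\mu\rangle$ of the packets sent in round $u$ by nodes in
$Q_u(\mu)$ are independent uniform bits. For $\mu$ to follow $\mathbf{Q}$,
all $N(\mathbf{Q})$ counted packets must have value 0. This has probability
at most $2^{-N(\mathbf{Q})}$. Summing over histories and over $\mu$, we find
that $t$ fails with probability at most
\[
(m+2)^n\left(e^{-\varepsilon^2(m-n)/2}
+2^{K-(1-\varepsilon)(m-n)\lambda}\right)
\le2(m+2)^ne^{-\varepsilon^2m/4}\le\varepsilon .
\]
The first inequality uses $K-(1-\varepsilon)(m-n)\lambda\le-\varepsilon m$,
and the second holds if $c_1$ is large enough.

Over successive runs, each sink sees a memoryless erasure channel with
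$K(b-K)$-bit symbols and erasure probability at most $\varepsilon$. One
random linear outer code serves all the sinks at any rate below
$1-\varepsilon$. Since $K\ge(1-4\varepsilon)m\lambda$, we obtain
\[
C_b\ge\frac{(1-\varepsilon)K(b-K)}{m\sigma b}
\ge(1-5\varepsilon)\left(1-\frac{2m}{b}\right)C .
\]

\subsection{A single mixer}
\label{app:mixer}

\begin{Lem}
\label{lem:mixer}
Let $r\ge2$ be an integer, let $0<p\le1/r^2$, and let $\bb=b+\log(e/p)$. Let
$X=(X_1,\ldots,X_\Delta)$ be a sequence of $b$-bit packets and $U$ a finite
random variable, with any joint distribution. Let
$Y,Y^{(1)},\ldots,Y^{(r)}$ be the outputs of links with input $X$ and
reception probability $p$, whose loss patterns are independent of each other
and of $(X,U)$. Let $E\in\{0,1\}^\Delta$ indicate the receptions in $Y$, and
put $G_\ell:=(Y^{(1)},\ldots,Y^{(\ell)})$. If $Z$ is a function of $Y$, $U$,
and further independent randomness, then
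\[
\frac1r\sum_{\ell=0}^{r-1}I(X;Z\mid U,G_\ell)
\le r\bb\,I(E;Z\mid X,U)+\frac{3\Delta p\bb}{r}.
\]
\end{Lem}

\begin{IEEEproof}
Write $\nu:=I(E;Z\mid X,U)$. Fix $\ell$, write $G$ for $G_\ell$, and let
$\Omega_\tau:=(U,G,Y_{<\tau})$. For $e\in\{0,1\}$, put
$I_\tau^e:=I(X_\tau;Z\mid\Omega_\tau,E_\tau=e)$. By data processing and the
chain rule,
\begin{equation}
I(X;Z\mid U,G)\le I(Y;Z\mid U,G)
=\sum_{\tau=1}^{\Delta}\bigl(I(E_\tau;Z\mid\Omega_\tau)+p\,I_\tau^1\bigr).
\label{eqn:chain}
\end{equation}

Let $\nu_\tau:=I(E_\tau;X_\tau,\Omega_\tau,Z)$, which is at least
$I(E_\tau;Z\mid\Omega_\tau)$. The pair $(X_\tau,\Omega_\tau)$ is a function
of $(X,U,G,E_{<\tau})$, and the latter is independent of $E_\tau$. Hence
\begin{equation}
\sum_\tau\nu_\tau\le\sum_\tau I(E_\tau;Z\mid X,U,G,E_{<\tau})
=I(E;Z\mid X,U,G)=\nu ,
\label{eqn:budget}
\end{equation}
where the last step holds because $G$ is independent of $(E,Z)$ given
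$(X,U)$.

We first compare $I_\tau^1$ with $I_\tau^0$. Let $P_e$ be the law of
$(X_\tau,\Omega_\tau,Z)$ given $E_\tau=e$, and let $\theta_\tau$ be the total
variation distance between $P_0$ and $P_1$. The distance from $P_1$ to
$pP_1+(1-p)P_0$ is $(1-p)\theta_\tau$. Pinsker's inequality and $p\le1/4$
therefore give
\begin{equation}
\nu_\tau\ge2p(1-p)^2\theta_\tau^2\ge p\,\theta_\tau^2 .
\label{eqn:pinsker}
\end{equation}
We can write $P_e=(1-\theta_\tau)P+\theta_\tau P'_e$, with a law $P$ that is
common to both values of $e$. Let $H^*$ be the entropy of $X_\tau$ given
$(\Omega_\tau,Z)$ under $P$, and let $h$ be the binary entropy function.
Conditioning on the component of the mixture shows that this conditional
entropy is at least $(1-\theta_\tau)H^*$ under $P_1$, and at most
$(1-\theta_\tau)H^*+\theta_\tau b+h(\theta_\tau)$ under $P_0$. Since $P_0$ and
$P_1$ give the same law to $(X_\tau,\Omega_\tau)$, it follows that
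\[
I_\tau^1-I_\tau^0\le\theta_\tau b+h(\theta_\tau)\le\theta_\tau\bb+2p .
\]
Here we used
$h(\theta)\le\theta\log\frac1p+\log\frac1{1-p}\le\theta\log\frac1p+2p$. Now
$\theta_\tau\le1/r+r\theta_\tau^2/4$ and $2p\le\bb/r$. With
(\ref{eqn:pinsker}), this yields
\begin{equation}
p\,I_\tau^1\le p\,I_\tau^0+\frac{r\bb}{4}\,\nu_\tau+\frac{2p\bb}{r}.
\label{eqn:compare}
\end{equation}

It remains to bound $I_\tau^0$. The subscript $\ne\tau$ will indicate that
slot $\tau$ is deleted. Given $E_\tau=0$, the variable $Z$ is generated from
$(Y_{\ne\tau},U)$, and this conditioning does not change the law of
$(X,U,G,Y_{\ne\tau})$. Thus
\[
I_\tau^0\le I(X_\tau;Y_{>\tau}\mid\Omega_\tau)
\le I(X_\tau;Y_{\ne\tau}\mid U,G)
\le I(X_\tau;Y_{\ne\tau}\mid U,G_{\ne\tau}).
\]
The last step holds because slot $\tau$ of $G$ either reveals $X_\tau$ or is
entirely erased, and the choice between the two is independent of
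$(X,U,G_{\ne\tau},Y_{\ne\tau})$. Define
$\psi_\tau(\ell):=H(X_\tau\mid U,(G_\ell)_{\ne\tau})$. Since $Y$ is
distributed as one more fictitious output, we have shown that
\begin{equation}
I_\tau^0\le\psi_\tau(\ell)-\psi_\tau(\ell+1).
\label{eqn:telescope}
\end{equation}

Substituting (\ref{eqn:compare}) and (\ref{eqn:telescope}) into
(\ref{eqn:chain}), and using (\ref{eqn:budget}), we obtain
\[
I(X;Z\mid U,G_\ell)\le\Bigl(1+\frac{r\bb}{4}\Bigr)\nu+\frac{2\Delta p\bb}{r}
+p\sum_\tau\bigl(\psi_\tau(\ell)-\psi_\tau(\ell+1)\bigr).
\]
Average over $\ell=0,\ldots,r-1$. The last term telescopes to at most
$\Delta pb/r$, and $1+r\bb/4\le r\bb$. This proves the lemma.
\end{IEEEproof}

\subsection{The design}
\label{app:design}

\begin{Lem}
\label{lem:design}
Let $L\ge1$ and $d\ge35L^2$ be integers, and let
$r:=\lfloor2^{d/(35L^2)}\rfloor$. There is an $(M,D,r)$-design with
$D\ge(L/72)^d$ and $|\cA|,|\cB|,|T|\le(48L)^d$.
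\end{Lem}

\begin{IEEEproof}
Let $\cS(\rho):=\{x\in\mathbb{Z}^d:\|x\|^2\le\rho\}$. For every integer
$k\ge1$,
\begin{equation}
(2k)^d\le|\cS(k^2d)|\le(6k)^d .
\label{eqn:ball}
\end{equation}
The lower bound holds because the ball contains $\{-k,\ldots,k\}^d$. For the
upper bound,
\[
|\cS(k^2d)|\le\sum_{x\in\mathbb{Z}^d}e^{d/2-\|x\|^2/(2k^2)}
\le\bigl(\sqrt e\,(1+\sqrt{2\pi}\,k)\bigr)^d\le(6k)^d .
\]

By (\ref{eqn:ball}), $|\cS(36L^2d)|\ge2^d|\cS(L^2d)|$. Pass from $L^2d$ to
$36L^2d$ in $35L^2$ steps of size $d$. One of the steps ends at a value
$\rho$ for which
\[
|\cS(\rho-d)|\le2^{-d/(35L^2)}|\cS(\rho)|\le|\cS(\rho)|/r .
\]
Fix this $\rho$, and let $M:=|\cS(\rho)|\ge(2L)^d$.

Let $T$ be a maximal subset of $\{-L,\ldots,L\}^d$ in which distinct points
have squared distance at least $d$. The sets $t+\cS(d)$ cover the cube, so
$|T|\ge(2L)^d/6^d=(L/3)^d$. Define
\[
\cA:=\{t+x:t\in T,\ x\in\cS(\rho)\},\qquad
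\cB:=\{2t+x:t\in T,\ x\in\cS(\rho)\},
\]
regarded as disjoint vertex sets. Matching $t$ consists of the edges
$(t+x,2t+x)$ for $x\in\cS(\rho)$. The difference of the endpoints of an edge
determines $t$, so the matchings are edge-disjoint.

The sets $\cA$, $\cB$, and $T$ lie in $\cS(64L^2d)$, so each has at most
$(48L)^d$ elements. Therefore
\[
D=\frac{M|T|}{|\cB|}\ge\frac{(2L)^d(L/3)^d}{(48L)^d}=(L/72)^d .
\]

Finally, suppose that an edge $(t'+x',2t'+x')$ with $t'\ne t$ meets $\cB_t$,
say $2t'+x'=2t+x$. Then $x-x'=2(t'-t)$, so the $\cA$-endpoint of the edge is
$t+(x+x')/2$. By the parallelogram law,
\[
\Bigl\|\frac{x+x'}{2}\Bigr\|^2
=\frac{\|x\|^2+\|x'\|^2}{2}-\|t'-t\|^2\le\rho-d .
\]
Hence $\cF_t:=t+\cS(\rho-d)$ has the required property.
\end{IEEEproof}

\subsection{The network}
\label{app:network}

We prove that the network built from an $(M,D,r)$-design has $C=1/2$ and
satisfies (\ref{eqn:main}). Let $V_t$ be the set of mixers $(\beta,j)$ with
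$\beta\in\cB_t$, so that $|V_t|=Mr^2=1/p$. For $v=(\beta,j)\in V_t$, let
$a(t,v)$ be the feeder joined to $\beta$ in matching $t$. The map
$(t,v)\mapsto(a(t,v),v)$ is a bijection from the pairs with $v\in V_t$ to the
links from feeders to mixers. In particular, the number $\deg v$ of links
into $v$ equals the number of sinks $t$ with $v\in V_t$.

\subsubsection{The min-cut}

Fix a sink $t$ and a cut $Q$. Each of the $1/p$ paths
$s\to a(t,v)\to v\to v'\to t$ has a link that leaves $Q$. We use the fact
that $1-\prod_i(1-x_i)\ge\frac12\sum_ix_i$ for non-negative $x_i$ with
$\sum_ix_i\le1$. In (\ref{eqn:cut}), the source contributes at least
$1/(2M)=r^2p/2$ for each feeder in $\cA_t\setminus Q$, and $r^2$ of the paths
pass through that feeder. A feeder in $\cA_t\cap Q$ contributes at least
$p/2$ for each of its $r^2$ matched mixers that lies outside $Q$. A mixer or
repeater whose link on a path leaves $Q$ contributes at least $p/2$, and it
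lies on only one of the paths. So every path accounts for at least $p/2$, and
the cut has value at least $1/2$.

The cut whose complement consists of $t$ and the repeaters of $V_t$ has value
exactly $1/2$. Hence $C=1/2$.

\subsubsection{Notation for the converse}

Take a code of rate $R$, duration $\Delta$, and error probability $p_e$. By
fixing its randomness, we may assume that it is deterministic. Let $X_a$ be
the sequence of packets sent by feeder $a$, and let $X:=(X_a)_{a\in\cA}$. Let
$E_{av}$ be the loss pattern of the link $a\to v$. Let $Z_v$ be everything
that repeater $v'$ observes, including the loss pattern $E'_v$ of its
incoming link.

The loss patterns beyond the feeders are independent of each other and of
$(W,X)$. Given $X$, therefore, the $Z_v$ are independent of each other and of
$W$, and the law of $Z_v$ depends only on the streams $X_a$ of the feeders
linked to $v$. Sink $t$ observes a function of $Z_{V_t}:=(Z_v)_{v\in V_t}$.
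By Fano's inequality,
\begin{equation}
(1-p_e)\Delta Rb-1\le\frac1{|T|}\sum_{t\in T}I(X;Z_{V_t})=:\Delta J .
\label{eqn:fano}
\end{equation}

The output of a link with reception probability $x$ has entropy at most
$\Delta x(b+\log(e/x))$, and this bound increases with $x$. Since $X_a$ is a
function of what $a$ receives,
\begin{equation}
H(X_a)\le\Delta\bb/M,\qquad H(Z_v)\le\Delta p\bb .
\label{eqn:entropies}
\end{equation}

We measure how much the mixers reveal about their losses by
\[
\nu_{av}:=I(E_{av};Z_v\mid X),\qquad
\nu_v:=\sum_{a:\,a\to v}\nu_{av},\qquad
\bar\nu:=\frac1{\Delta|T|}\sum_{t\in T}\sum_{v\in V_t}\nu_v .
\]
Note that $\sum_v\nu_v\deg v=\Delta|T|\bar\nu$. We now bound $J$ in two ways.

\subsubsection{Revealed losses take up space}

The patterns $E_{av}$ are independent given $X$, and they are independent of
$E'_v$. Thus
\[
H(Z_v\mid X,E'_v)\ge I\bigl((E_{av})_a;Z_v\mid X,E'_v\bigr)
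=I\bigl((E_{av})_a;Z_v\mid X\bigr)\ge\nu_v .
\]
Since $E'_v$ is independent of $X$,
\[
I(X;Z_v)=H(Z_v\mid E'_v)-H(Z_v\mid X,E'_v)\le\Delta pb/2-\nu_v .
\]
Conditional independence gives $I(X;Z_{V_t})\le\sum_{v\in V_t}I(X;Z_v)$.
Averaging over $t$, we obtain
\begin{equation}
J\le b/2-\bar\nu .
\label{eqn:first}
\end{equation}

\subsubsection{Useful mixers reveal their losses}

For each feeder $a$, let $G_{a,\ell}$ consist of $\ell$ fictitious outputs of
links with input $X_a$ and reception probability $p$. Their loss patterns are
independent of everything else. Fix $t$ and $\ell\in\{0,\ldots,r-1\}$, and
let
\[
\Gamma:=\bigl((X_a)_{a\in\cF_t},\,(G_{a,\ell})_{a\in\cA_t}\bigr).
\]
By (\ref{eqn:entropies}) and the bound on the entropy of a link output,
\[
H(\Gamma)\le\frac Mr\cdot\frac{\Delta\bb}{M}+Mr\cdot\Delta p\bb
=\frac{2\Delta\bb}{r}.
\]
Given $X$, the $Z_v$ are independent of each other and of $\Gamma$. Hence
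\[
I(X;Z_{V_t})\le H(\Gamma)+I(X;Z_{V_t}\mid\Gamma)
\le\frac{2\Delta\bb}{r}
+\sum_{v\in V_t}\bigl(H(Z_v\mid\Gamma)-H(Z_v\mid X)\bigr).
\]

Take $v\in V_t$, and write $a$ for $a(t,v)$. Let $U$ consist of the streams
of all the other feeders linked to $v$. By the third property of a design,
$\Gamma$ determines $U$, and it also determines $G_{a,\ell}$. Moreover,
$H(Z_v\mid X)=H(Z_v\mid X_a,U,G_{a,\ell})$. The term of $v$ in the sum is
therefore at most $I(X_a;Z_v\mid U,G_{a,\ell})$. Averaging over $\ell$ gives
\begin{equation}
I(X;Z_{V_t})\le\frac{2\Delta\bb}{r}+\sum_{v\in V_t}I_{tv},
\qquad
I_{tv}:=\frac1r\sum_{\ell=0}^{r-1}I(X_a;Z_v\mid U,G_{a,\ell}).
\label{eqn:split}
\end{equation}

The variable $Z_v$ is a function of $U$, the output of the link $a\to v$, and
the independent loss patterns of the other links at $v$. Also,
$I(E_{av};Z_v\mid X_a,U)=\nu_{av}$. So Lemma~\ref{lem:mixer} gives
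\begin{equation}
I_{tv}\le r\bb\,\nu_{av}+3\Delta p\bb/r .
\label{eqn:apply}
\end{equation}

Call $v$ \emph{light} if $\deg v<D/r$, and \emph{heavy} otherwise. There are
$r^2|\cB|=|T|/(pD)$ mixers, so at most $|T|/(pr)$ of the pairs $(t,v)$
involve a light mixer. Each such pair has
$I_{tv}\le H(Z_v)\le\Delta p\bb$, so together they contribute at most
$\Delta|T|\bb/r$ to $\sum_t\sum_{v\in V_t}I_{tv}$.

For the heavy mixers we use (\ref{eqn:apply}). There are at most $|T|/p$
pairs, and each link $a\to v$ occurs for exactly one sink. So the heavy
mixers contribute at most
\[
r\bb\sum_{v\text{ heavy}}\nu_v+\frac{3\Delta|T|\bb}{r}
\le r\bb\cdot\frac rD\sum_v\nu_v\deg v+\frac{3\Delta|T|\bb}{r}
=\Delta|T|\bb\left(\frac{r^2\bar\nu}{D}+\frac3r\right).
\]
Averaging (\ref{eqn:split}) over $t$ now yields
\begin{equation}
J\le\bb\left(\frac6r+\frac{r^2\bar\nu}{D}\right).
\label{eqn:second}
\end{equation}

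If $\bar\nu\ge D/r^3$, we use (\ref{eqn:first}), and otherwise we use
(\ref{eqn:second}). In either case,
\[
J\le\max\{b/2-D/r^3,\;7\bb/r\}.
\]
Letting $\Delta\to\infty$ and $p_e\to0$ in (\ref{eqn:fano}) shows that
$bC_b$ obeys the same bound. Dividing by $bC=b/2$ gives (\ref{eqn:main}).

\subsection{Choice of parameters}
\label{app:parameters}

Given $n$ and an integer $L\ge2$, let $d:=\lfloor\log n/\log(96L)\rfloor$,
and suppose that $d\ge35L^2$. Take the design of Lemma~\ref{lem:design}, for
which $2\le r\le2^{d/35}$. The resulting network has
\[
1+|\cA|+2r^2|\cB|+|T|\le(3+2r^2)(48L)^d\le(96L)^d\le n
\]
nodes. We add isolated nodes to bring the total to $n$.

Since $72\cdot2^{3/35}<80$, $96\cdot80<2^{13}$, and $2^d\le n^{1/\log L}$, we
have
\begin{equation}
\frac{2D}{r^3}\ge\Bigl(\frac{L}{80}\Bigr)^d\ge\frac{(96L)^d}{2^{13d}}
\ge\frac{n^{1-13/\log L}}{96L}.
\label{eqn:header}
\end{equation}
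Next, $1/p=|V_t|\le n$, so $\bb/b\le\log(2en)$. Put
$c:=1/(70L^2\log(96L))$. Then $r\ge\frac12\,2^{d/(35L^2)}\ge\frac14n^{2c}$,
and so
\begin{equation}
\frac{14\,\bb}{rb}\le56\,n^{-2c}\log(2en).
\label{eqn:fraction}
\end{equation}

To prove Theorem~\ref{thm:short}, take $L:=2^{\lceil14/\delta\rceil}$. For
large $n$, the condition on $d$ holds, the right-hand side of
(\ref{eqn:header}) is at least $n^{1-\delta}$, and that of
(\ref{eqn:fraction}) is at most $n^{-c}$. The theorem now follows from
(\ref{eqn:main}).

To prove the lower bound in Corollary~\ref{cor:critical}, take
$L:=\lceil(\log n)^{1/4}\rceil$. The condition on $d$ again holds for large
$n$, and the right-hand side of (\ref{eqn:header}) is
$n^{1-O(1/\log\log n)}$. Also, $c\log n$ is of order
$\sqrt{\log n}/\log\log n$, so the right-hand side of (\ref{eqn:fraction})
tends to 0. By (\ref{eqn:main}), $C_b<\alpha C$ for all large $n$ and all $b$
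up to the right-hand side of (\ref{eqn:header}).

\end{document}
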